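\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\br}{\mathrm{br}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}

\title{Petal diagram from half twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build petal diagrams out of knot diagrams whose crossings are gathered into half twists along a line. We show that the petal number of every algebraic knot with arc index $\alpha$ and multiplicity $m$ lies between $\alpha$ and $\alpha+m-2$, and we compute it exactly for families of iterated torus knots of every depth. Using a lower bound from knot Floer homology, we also compute it for a three-parameter family of twisted torus knots and for a family of positive braid knots indexed by permutations.
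\end{abstract}

\section{Introduction}

A petal diagram \cite{adams} is a knot projection with only one multi-crossing and no nested loops. The petal number $p(K)$ is the least number of loops in a petal diagram of $K$. It is at least the arc index $\alpha(K)$.

Much of the work on exact values concerns torus knots. Following results of Adams et al.\ \cite{adams}, Lee and Jin \cite{LJ}, and Kim, No and Yoo \cite{KNY}, Nie \cite[Theorem 1.2]{Nie} proved that
\[
p(T_{r,s})\le 2s-2\lfloor s/r\rfloor+1\qquad(1<r<s).
\]
Lee and Lee \cite{LL} proved this independently. When $s<2r$, it meets the lower bound $2\min(2r,s)-1$ that follows from \cite[Theorem 2]{KNY} and Kuiper's computation of the superbridge index \cite{Kui}. The constructions in \cite{Nie} and \cite{LL} also give upper bounds for certain other closed braids. This paper obtains bounds on both sides, and exact values, for two larger classes: iterated cables and positive braids.

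We draw and read braids from left to right, and number their strands from the top. Let $\Delta_n$ be the positive half twist, let $\delta_n=\sigma_1\cdots\sigma_{n-1}$, and let $\br(\pi)$ be the simple braid of a permutation $\pi$. In a \emph{box diagram}, all crossings are gathered into half twists $\Delta_k^{\pm1}$ placed along one line. Its \emph{size} is the total number of strands in these half twists; see Definition~\ref{def:box}. Our basic construction, given in Section~\ref{sec:2}, is the following.

\begin{theorem}\label{main-1}
If a nontrivial knot $K$ has a box diagram of size $N$, then $p(K)\le N-1$.
\end{theorem}

The advantage of box diagrams is that they survive cabling. Write $J_{r,s}$ for the cable of $J$ that winds $r$ times longitudinally. Recall \cite{EN} that a nontrivial algebraic knot has the form $K=K_h$, where $K_0$ is the unknot, $K_i=(K_{i-1})_{r_i,s_i}$, and the coprime pairs $(r_i,s_i)$ satisfy
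\[
r_i\ge2,\qquad s_1>r_1,\qquad s_{i+1}>r_is_ir_{i+1}.
\]
Its multiplicity is $m=r_1\cdots r_h$. Let $d_i$ be the distance from $s_i$ to the nearest odd multiple of $r_i$, so that $0<d_i<r_i$. With $g$ denoting the genus, put
\[
\alpha_i=s_i-r_i\bigl(2g(K_{i-1})-1\bigr),\qquad
\lambda(K)=\max_{1\le i\le h}\,(\alpha_i+d_i)\,r_{i+1}\cdots r_h-1.
\]
We prove our main result in Section~\ref{sec:3}.

\begin{theorem}\label{main-2}
Every nontrivial algebraic knot $K$ satisfies $\alpha(K)=\alpha_h$ and
\[
\alpha(K)\le\lambda(K)\le p(K)\le\alpha(K)+m-2.
\]
Moreover, $p(K)=\lambda(K)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $d_i=1$ for all $i<h$. Then $p(K)=\alpha_h+d_h-1$.
\item $h=2$ and $s_2<r_2(r_1s_1+1)$. Then $p(K)=r_2(r_1+s_1+d_1)-1$.
\item $h=2$ and $d_1=2$.
\end{enumerate}
\end{theorem}

Case (a) places no condition on the last cabling. In particular it applies when $h=1$, and gives $p(T_{r,s})=r+s+d_1-1$. Writing $k=\lfloor s/r\rfloor$, Nie's bound exceeds this by $(k-1)(r-2)$ if $k$ is odd, and by $(k-2)(r-2)+2(s-kr-1)$ if $k$ is even. The knots $T_{m,2m+1}$ show that the upper bound $\alpha(K)+m-2$ is attained for every $m$.

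\begin{corollary}
We have $p(K)=\lambda(K)$ for every algebraic knot with $r_1=\dots=r_{h-1}=2$, and for every algebraic knot of multiplicity at most $7$.
\end{corollary}
\begin{proof}
If $r_i=2$, then $d_i=1$, so the first statement is a case of (a). If $m\le7$, then either $h=1$, or $h=2$ and $d_1<r_1\le3$. Hence (a) or (c) applies.
\end{proof}

In Section~\ref{sec:4}, we leave the class of iterated torus knots.

\begin{theorem}\label{main-3}
Let $1<r<s$ be coprime, and let $d$ be the distance from $s$ to the nearest odd multiple of $r$. Let $\gamma$ be a positive braid on $r$ strands such that the closure $K$ of $\delta_r^s\gamma$ is a knot. Then
\[
p(K)\ge2\min(2r,s)-1.
\]
On the other hand, $p(K)\le r+s+d-1$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\gamma$ is the full twist on $j$ adjacent strands, where $j\le d$.
\item $s\equiv1\pmod{2r}$ and $\gamma=\br(\pi^{-1})\br(\pi)$, where $\pi\in S_r$ fixes $r$.
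\end{enumerate}
The two bounds are equal when $s<3r$.
\end{theorem}

For example, the hyperbolic $(-2,3,7)$-pretzel knot is the closure of $\delta_3^5\sigma_1^2$, so its petal number is $9$. By (b), each of the $(r-1)!$ braids $\delta_r^{2r+1}\br(\pi^{-1})\br(\pi)$ with $\pi(r)=r$ closes to a knot with petal number exactly $4r-1$.

Two questions remain open. We do not know whether $p(K)=\lambda(K)$ for all algebraic knots. Nor do we know whether the upper bound in Theorem~\ref{main-3} is always sharp when $s>3r$ and $\gamma\ne1$.

\section{Construction of petal diagrams}\label{sec:2}

Let $\ell$ be the $y$-axis of the projection plane.

\begin{definition}\label{def:box}
A \emph{box diagram} is a knot diagram together with disjoint rectangles, called boxes, each bisected by $\ell$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item All crossings, and all points of the diagram on $\ell$, lie in the boxes.
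\item In each box, the diagram is a braid $\Delta_k^{\epsilon}$ joining the left side to the right side, where $k\ge1$ and $\epsilon=\pm1$. The knot may traverse each strand in either direction.
\end{enumerate}
Such a box is a positive or negative \emph{$k$-box}, according to $\epsilon$. The sign of a $1$-box is only a label. The \emph{size} of the diagram is the sum of the numbers $k$, and is even.
\end{definition}

We use a standard description of petal diagrams; see \cite{adams}, or \cite[Lemma 2.2]{LL} for the grid version. A knot has a petal diagram with an odd number $p$ of petals if and only if it has an arc presentation with consecutive arcs $A_1,\dots,A_p$ in which the page of $A_{i+2}$ immediately follows the page of $A_i$ for every $i\in\mathbb Z/p$.

The proof below uses the device of \cite{adams} (see also \cite{EHLN}) of making a knot ascend on one side of a line and descend on the other. The point is that a half twist placed on the line is compatible with this device, in whatever order its strands are visited.

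\begin{proof}[Proof of Theorem~\ref{main-1}]
Any two strands of $\Delta_k^{\pm1}$ cross once. In $\Delta_k$, the strand with the upper left endpoint passes over, and in $\Delta_k^{-1}$ it passes under. These rules determine the two braids. Choose a box, and call the strand that passes over all others in that box the \emph{base strand}.

Redraw every strand in every box as two straight segments meeting at a point of $\ell$. The order of these points within each box will be chosen below. Any two strands in a box still cross exactly once. Parametrize the resulting plane curve as $(x(t),y(t))$ for $0\le t\le1$, starting on $\ell$ in the base strand and heading right. Lift it to the closed space curve
\[
C(t)=\bigl(x(t),\,y(t),\,-t\,x(t)\bigr).
\]
At a crossing to the left of $\ell$, the later point is on top. At a crossing to the right, the earlier point is on top. In particular, the base strand passes over all other strands in its box.

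Consider two other strands $u$ and $v$ in a common box, where $u$ has the upper left endpoint. If $u$ meets $\ell$ above $v$, they cross on the right. Otherwise they cross on the left. In both cases,
\begin{equation}\label{eq:rule}
\text{$u$ passes over $v$}\iff\text{the one that meets $\ell$ above the other is visited first.}
\end{equation}
So we arrange the points on $\ell$ from top to bottom in the order of their visits in each positive box, and in the opposite order in each negative box. Every box then contains its original braid, and $C$ represents $K$.

The line $\ell$ cuts $C$ into consecutive arcs $A_1,\dots,A_N$. The point $C(t)$ lies in the plane $z=-tx$, which contains $\ell$. Hence each arc turns strictly monotonically about $\ell$, and the arcs occupy wedges with disjoint interiors, in the cyclic order
\[
A_2,A_4,\dots,A_N,\ A_1,A_3,\dots,A_{N-1}.
\]
Push the common endpoint of $A_N$ and $A_1$ off $\ell$, into the empty wedge between them. This merges them into a single arc $A_1'$ that still turns monotonically. An arc that turns monotonically is unknotted in its wedge, so we may flatten each arc into a page. We obtain an arc presentation with $N-1$ arcs, in the cyclic order
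\[
A_2,A_4,\dots,A_{N-2},\ A_1',A_3,\dots,A_{N-1}.
\]
This is a petal diagram with $N-1$ petals.
\end{proof}

Sometimes a box can hold more than a half twist.

\begin{lemma}\label{lem:star}
Let $D$ be a box diagram of size $N$, with a base strand chosen as above, and let $B$ be a $k$-box not containing it. Suppose that, starting from the base strand, the strands of $B$ are visited in the order of their left endpoints, or in the reverse order. Then for every $\pi\in S_k$, the knot obtained by replacing the braid in $B$ with $\br(\pi^{-1})\br(\pi)\Delta_k^{-1}$ has a petal diagram with $N-1$ petals.
\end{lemma}
\begin{proof}
Repeat the proof above, with an arbitrary order of the points of $B$ on $\ell$. By \eqref{eq:rule} and the hypothesis, the strands of $B$ are then stacked in this order or in its reverse. Thus $B$ can hold any braid in which every two strands cross once and the strands lie at distinct constant heights. These are the braids with a star diagram. By \cite[Theorem 2.2]{Nie}, they are exactly the braids in the statement.
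\end{proof}

We now turn to cables. For a box diagram $D$ with writhe $w(D)$, define its \emph{framing} by
\[
f(D)=w(D)+\frac12\sum\epsilon k=\frac12\sum\epsilon\iota^2 .
\]
The sums run over the boxes, and $\iota$ is the number of strands of a box traversed rightward minus the number traversed leftward. The two expressions agree because a box has writhe $\epsilon(\iota^2-k)/2$.

Let $\oplus$ denote stacking of braids, and let $X_{a,b}$ be the simple braid in which the top $a$ strands pass over the bottom $b$ strands. We have the standard identities
\begin{equation}\label{eq:braid}
\Delta_{a+b}=(\Delta_a\oplus\Delta_b)X_{a,b},\qquad
\delta_{a+b}^{\,a}=(\Delta_a^2\oplus1_b)X_{a,b}.
\end{equation}
Consider a positive $r$-box whose strands all run in the same direction, and let $1\le j\le r$. We can modify it in two ways.

\begin{description}
\item[Splitting.] Replace the box by two boxes, $\Delta_{r-j}$ above $\Delta_j^{-1}$. By \eqref{eq:braid} and $\delta_r^r=\Delta_r^2$, the new braid is
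\[
\Delta_{r-j}\oplus\Delta_j^{-1}=\delta_r^{\,r-j}\Delta_r^{-1}=\delta_r^{-j}\Delta_r.
\]
The size is unchanged, and the framing changes by $\frac12\bigl((r-j)^2-j^2-r^2\bigr)=-rj$.

\item[Looping.] Replace the box by $\Delta_{r+j}$. Join its lowest $j$ right endpoints to its lowest $j$ left endpoints by parallel arcs that pass just below the box and cross $\ell$ in a new box $\Delta_j^{-1}$. In
\[
\Delta_{r+j}=(\Delta_r\oplus\Delta_j)(1_{r-j}\oplus X_{j,j})(X_{r-j,j}\oplus1_j),
\]
the factor $\Delta_j$ cancels against the new box, and $X_{j,j}$ closes up to a positive curl on $j$ parallel strands. Therefore the new tangle is the braid
\[
\Delta_r(1_{r-j}\oplus\Delta_j^2)X_{r-j,j}=(\Delta_j^2\oplus1_{r-j})X_{j,r-j}\Delta_r=\delta_r^{\,j}\Delta_r.
\]
The size increases by $2j$, and the framing by $\frac12\bigl((r+j)^2-j^2-r^2\bigr)=rj$.
\end{description}

Each operation creates a negative $j$-box. Making this box positive multiplies the resulting braid on the left by a full twist on $j$ adjacent strands.

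\begin{lemma}\label{lem:cable}
Let $D$ be a box diagram of a knot $J$, with size $N$, framing $f$, and a positive $1$-box. Let $r\ge2$ and $s>r(f-1)$ be coprime, and write
\[
s=r(f+2k)\pm d,\qquad k\ge0,\quad 0<d<r.
\]
Then $J_{r,s}$ has a box diagram of size $s+r(N-f)+d$ and framing $rs$ that contains a negative $d$-box. If $D$ has two positive $1$-boxes and $d=j+j'$ with $j,j'>0$, we may have a negative $j$-box and a negative $j'$-box instead.
\end{lemma}
\begin{proof}
Loop a positive $1$-box with one strand, and label the new $1$-box positive. This is a Reidemeister I move. It increases both $N$ and $f$ by $2$, and preserves the number of positive $1$-boxes. After $k$ such moves, we may assume that $s=rf\pm d$.

Replace each arc outside the boxes by $r$ parallel arcs, and each box $\Delta_n^\epsilon$ by $\Delta_{rn}^\epsilon$. The braid $\Delta_{rn}^\epsilon$ is the $r$-parallel of $\Delta_n^\epsilon$, with a half twist $\Delta_r^\epsilon$ added to each of its $n$ bundles. Taking the writhe of $D$ into account, we obtain the satellite of $J$ with pattern $\Delta_r^{2f}=\delta_r^{rf}$. The new diagram has size $rN$ and framing $r^2f$.

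The positive $1$-box has become a positive $r$-box. Rotating the plane by $180^\circ$ if necessary, we may assume that it is traversed from left to right. Split it with $d$ strands if $s=rf-d$, and loop it with $d$ strands if $s=rf+d$. The pattern becomes $\delta_r^s$, and the framing becomes $r^2f\pm rd=rs$. The size is $rN$ in the first case and $rN+2d$ in the second. Both equal $s+r(N-f)+d$.

With two positive $1$-boxes, perform the same operation on both, using $j$ and $j'$ strands. Turning an operation over about the horizontal axis of its box replaces $\delta_r$ by $\Delta_r\delta_r\Delta_r^{-1}$. We turn the second operation over if an odd number of half twists separates the two inserted powers of $\delta_r$. Then these powers add up, and the pattern is again $\delta_r^s$.
\end{proof}

\section{Proof of Theorem~\ref{main-2}}\label{sec:3}

For a knot $J$, write $\chi(J)=2g(J)-1$. Schubert's genus formula gives
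\begin{equation}\label{eq:genus}
\chi(K_i)=r_i\chi(K_{i-1})+(r_i-1)s_i,\qquad\text{so}\qquad\alpha_i=r_is_i-\chi(K_i).
\end{equation}

\subsection*{The lower bound}

We recall how a grid diagram gives two Legendrian knots; see \cite{NT,DP}. Let $G$ be an oriented grid diagram of a knot $J$, with $n$ rows and writhe $w$, in which vertical edges pass over horizontal ones. Let $n_\rightarrow,n_\leftarrow,n_\uparrow,n_\downarrow$ count the edges in each direction. Let $c_{\rightarrow\uparrow}$ count the corners between a rightward edge and an upward edge, and similarly for the other pairs of directions.

Rotating $G$ counterclockwise by $45^\circ$ gives the front of a Legendrian representative $L$ of $J$. Doing the same to the reflection of $G$ in a vertical line gives a Legendrian representative $\Lambda$ of the mirror image $\overline J$. Counting cusps, we have
\begin{align*}
\tb(L)&=w-\tfrac12(c_{\rightarrow\uparrow}+c_{\leftarrow\downarrow}),&
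\rot(L)&=\tfrac12(c_{\leftarrow\downarrow}-c_{\rightarrow\uparrow}),\\
\tb(\Lambda)&=-w-\tfrac12(c_{\leftarrow\uparrow}+c_{\rightarrow\downarrow}),&
\rot(\Lambda)&=\tfrac12(c_{\rightarrow\downarrow}-c_{\leftarrow\uparrow}).
\end{align*}
Since every edge has two corners, it follows that
\begin{equation}\label{eq:grid}
\begin{gathered}
n=-\tb(L)-\tb(\Lambda),\\
n_\rightarrow-n_\leftarrow=\rot(\Lambda)-\rot(L),\qquad
n_\downarrow-n_\uparrow=\rot(\Lambda)+\rot(L).
\end{gathered}
\end{equation}
Conversely, Dynnikov and Prasolov \cite[Theorem 7]{DP} proved that any Legendrian representatives of $J$ and $\overline J$ arise, up to Legendrian isotopy, from a single grid diagram. In particular,
\begin{equation}\label{eq:arc}
\alpha(J)=-\overline{\tb}(J)-\overline{\tb}(\overline J),
\end{equation}
where $\overline{\tb}$ is the maximal Thurston--Bennequin number. We also use the standard fact that a knot $J$ which is the closure of a positive braid has a Legendrian representative with $\tb=\chi(J)$ and $\rot=0$.

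\begin{lemma}\label{lem:leg}
If a nontrivial knot $J$ has a petal diagram with $p$ petals, then $\overline J$ has a Legendrian representative $\Lambda$ with
\[
-\tb(\Lambda)-\chi(J)\le p\qquad\text{and}\qquad|\rot(\Lambda)|-\tb(\Lambda)-\chi(J)\le p+1.
\]
\end{lemma}
\begin{proof}
Write $p=2q-1$. In the grid diagram of the corresponding arc presentation, the columns of consecutive vertical edges differ by $q$ modulo $p$. So the horizontal edges have length $q$ in one direction and $q-1$ in the other. Their signed lengths sum to zero, so there are $q-1$ of the first kind and $q$ of the second. By \eqref{eq:grid}, we get $|\rot(\Lambda)|\le|\rot(L)|+1$. Bennequin's inequality $\tb(L)+|\rot(L)|\le\chi(J)$ \cite{Ben} gives
\[
p=-\tb(\Lambda)-\tb(L)\ge-\tb(\Lambda)-\chi(J)+|\rot(L)|.
\]
Both inequalities follow.
\end{proof}

We need two results of Etnyre and Honda.
\begin{enumerate}[label=(\roman*)]
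\item For $1<r<s$, every Legendrian representative of $\overline{T_{r,s}}$ is obtained by stabilizations from one with $\tb=-rs$ and $\rot\equiv\pm(s-r)\pmod{2r}$ \cite[Section 4]{EH1}. This knot type is Legendrian simple \cite{EH1} and uniformly thick \cite[Theorem 1.2]{EH2}.
\item Suppose that $J$ is Legendrian simple and uniformly thick, and that $-s/r<\overline{\tb}(J)$. Then $J_{r,-s}$ has the same two properties. Each of its Legendrian representatives is obtained by stabilizations from one with
\[
\tb=-rs,\qquad\rot=\pm\bigl(r(k+\rot(\Lambda'))-s\bigr),
\]
where $k=\lfloor s/r\rfloor$ and $\Lambda'$ is a representative of $J$ with $\tb(\Lambda')=-k$ \cite[Theorems 1.3 and 3.6, Lemma 3.7]{EH2}.
\end{enumerate}
By induction and the inequalities $s_i>r_{i-1}s_{i-1}r_i$, statement (ii) applies to $\overline{K_i}$ for every $i\ge2$, and $\overline{\tb}(\overline{K_i})=-r_is_i$ for every $i\ge1$. Algebraic knots are closures of positive braids, so \eqref{eq:genus} and \eqref{eq:arc} give $\alpha(K)=\alpha_h$.

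Let $\mu_i$ be the minimum of $|\rot(\Lambda)|-\tb(\Lambda)-\chi(K_i)$ over the Legendrian representatives $\Lambda$ of $\overline{K_i}$. Stabilization cannot decrease this quantity, so the minimum is attained by some $\Lambda$ as in (i) or (ii). In (ii), the integer $k+\rot(\Lambda')$ is odd, because $\tb+\rot$ is odd for every Legendrian knot. In both cases, therefore, $|\rot(\Lambda)|\ge d_i$, and
\[
\mu_i\ge\alpha_i+d_i.
\]
For $i\ge2$, we also have $|\rot(\Lambda)|\ge r_i|\rot(\Lambda')|-(s_i-r_ik)$. Hence
\[
\mu_i=|\rot(\Lambda)|+s_i-r_i\chi(K_{i-1})\ge r_i\bigl(|\rot(\Lambda')|+k-\chi(K_{i-1})\bigr)\ge r_i\mu_{i-1}.
\]
By Lemma~\ref{lem:leg}, we conclude that $p(K)\ge\mu_h-1\ge\lambda(K)$. Finally, $\lambda(K)\ge\alpha_h$ because $d_h\ge1$.

\subsection*{The upper bound}

Define the \emph{excess} of a box diagram of a knot $J$, with size $N$ and framing $f$, to be
\[
e=N-f+\chi(J).
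\]
By \eqref{eq:genus}, the construction in Lemma~\ref{lem:cable} changes the excess from $e$ to $re+d$. If $e=0$, then $f$ is odd, so $d$ is the distance from $s$ to the nearest odd multiple of $r$.

There are two ways to produce a positive $1$-box. Each preserves the knot and increases the framing by $1$.
\begin{enumerate}[label=(\Roman*)]
\item Relabel a negative $1$-box as positive. This decreases the excess by $1$.
\item Take the arc leaving the top right endpoint of some box, and push a finger of it across $\ell$ just above that box. Label the two new $1$-boxes positive. This increases the size by $2$ and the excess by $1$.
\end{enumerate}

Let $D_0$ be the round circle with two positive $1$-boxes. It has size $2$, framing $1$ and excess $0$. For $i\ge1$, apply Lemma~\ref{lem:cable} to $D_{i-1}$ to obtain a diagram $E_i$ of $K_i$ with framing $r_is_i$. Obtain $D_i$ from $E_i$ by (I) if $E_i$ has a negative $1$-box, and by (II) otherwise. Then $D_i$ has framing $r_is_i+1$, so the hypothesis of the lemma at the next step is exactly $s_{i+1}>r_is_ir_{i+1}$. By Theorem~\ref{main-1} and \eqref{eq:genus},
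\begin{equation}\label{eq:upper}
p(K)\le\alpha_h+e(E_h)-1.
\end{equation}

Put $m_i=r_1\cdots r_i$. Since $D_0$ has two positive $1$-boxes, we may choose $E_1$ to contain a negative $1$-box. Thus
\[
e(E_1)=d_1\le m_1-1,\qquad e(D_1)=d_1-1\le m_1-2.
\]
If $i\ge2$ and $e(D_{i-1})\le m_{i-1}-2$, then
\[
e(E_i)\le r_i(m_{i-1}-2)+r_i-1\le m_i-3,\qquad e(D_i)\le m_i-2.
\]
By induction and \eqref{eq:upper}, we have $p(K)\le\alpha(K)+m-2$.

It remains to treat the three cases. In each of them, we find an upper bound that is at most $\lambda(K)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $d_i=1$ for all $i<h$. If $i<h$ and $e(D_{i-1})=0$, then $E_i$ has excess $1$ and a negative $1$-box, so $e(D_i)=0$. Hence $e(E_h)=d_h$, and \eqref{eq:upper} gives $p(K)\le\alpha_h+d_h-1$.

\item Suppose that $h=2$ and $s_2<r_2(r_1s_1+1)$. The diagram $D_1$ has size $\alpha_1+d_1=r_1+s_1+d_1$. When Lemma~\ref{lem:cable} is applied to it, we have $k=0$ and the sign is negative. So $E_2$ has size $r_2(\alpha_1+d_1)$, and $p(K)\le r_2(\alpha_1+d_1)-1$.

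\item Suppose that $h=2$ and $d_1=2$. By (b), we may assume that $s_2>r_2(r_1s_1+1)$. Choose $E_1$ with two negative $1$-boxes, and apply (I) to both. The result has framing $r_1s_1+2$ and excess $0$. Lemma~\ref{lem:cable} turns it into a diagram of $K$ with framing $r_2s_2$ and excess $d_2$. Therefore $p(K)\le\alpha_2+d_2-1$.\qed
\end{enumerate}

\section{Proof of Theorem~\ref{main-3}}\label{sec:4}

\subsection*{The lower bound}

We show that a petal diagram of $K$ gives a cobordism of the least possible genus between two torus knots. Feller and Krcatovich \cite{FK} used cobordisms in a similar way to bound the braid index.

Let $p(K)=2q-1$, and take $\Lambda$ as in Lemma~\ref{lem:leg}. Since $K$ is the closure of a positive braid, it has a Legendrian representative $L$ with $\tb(L)=\chi(K)$ and $\rot(L)=0$. By \cite[Theorem 7]{DP}, there is a grid diagram $G$ giving both $L$ and $\Lambda$. Orient $G$ so that $a=n_\leftarrow$ is at most $b=n_\rightarrow$. By \eqref{eq:grid} and Lemma~\ref{lem:leg},
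\[
n_\downarrow=b,\qquad a+b\le2q-1,\qquad 2b=|\rot(\Lambda)|-\tb(\Lambda)-\chi(K)\le2q.
\]
In particular, $a\le q-1$ and $b\le q$.

Replace each leftward edge of $G$ by the two complementary rays of its row, directed rightward and passing under all vertical edges. This gives a braid word $\beta$ on $a$ strands whose closure is $K$ \cite{Cro,NT}. Each downward edge contributes a possibly empty word $\sigma_i\sigma_{i+1}\cdots\sigma_j$, and each upward edge contributes only negative letters. Hence the positive letters of $\beta$ form a subword of $\delta_a^{\,b}$.

Let us compute the writhe of $\beta$. Replacing one leftward edge changes the writhe by the number of downward edges minus the number of upward edges whose interiors meet its row. Since $G$ is a closed curve, this difference is half the number of upward edges adjacent to the given edge, minus half the number of downward ones. Summing over the leftward edges, we get
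\[
w(\beta)=w(G)+\tfrac12(c_{\leftarrow\uparrow}-c_{\leftarrow\downarrow}).
\]
As $a=\frac12(c_{\leftarrow\uparrow}+c_{\leftarrow\downarrow})$, it follows that
\[
w(\beta)-a=w(G)-c_{\leftarrow\downarrow}=\tb(L)-\rot(L)=\chi(K).
\]

Stabilize $\beta$ to the word $\beta'=\beta\sigma_a\cdots\sigma_{q-2}$ on $q-1$ strands. Its positive letters form a subword of $\delta_{q-1}^{\,q}$. So we can turn $\beta'$ into $\delta_{q-1}^{\,q}$ by deleting negative letters and inserting positive ones. Each step is an oriented band move that increases the writhe by $1$. The number of steps is therefore $\chi(T_{q-1,q})-\chi(K)$.

Likewise, inserting the letters of $\gamma$ turns $T_{r,s}$ into $K$ by $\chi(K)-\chi(T_{r,s})$ band moves. Together, these moves give a connected cobordism from $T_{r,s}$ to $T_{q-1,q}$ of genus $g(T_{q-1,q})-g(T_{r,s})$. In particular, $T_{q-1,q}$ is nontrivial, so $q\ge3$.

For an algebraic knot $J$, let $0=\Gamma_J(0)<\Gamma_J(1)<\cdots$ enumerate its semigroup. Bodn\'ar, Celoria and Golla \cite[Theorem 1.1]{BCG} proved that, for algebraic knots $J$ and $J'$,
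\[
\nu^+(J\#\overline{J'})=\max\Bigl\{0,\ g(J)-g(J')+\max_{i\ge0}\bigl(\Gamma_{J'}(i)-\Gamma_J(i)\bigr)\Bigr\}.
\]
The left side is at most the genus of any cobordism between $J$ and $J'$. Taking $J=T_{q-1,q}$ and $J'=T_{r,s}$, we obtain $\Gamma_{J'}(2)\le\Gamma_J(2)$. The two semigroups are $\langle q-1,q\rangle$ and $\langle r,s\rangle$, so this says that $\min(2r,s)\le q$. Hence $p(K)\ge2\min(2r,s)-1$.

\subsection*{The upper bound}

Applying Lemma~\ref{lem:cable} to the circle $D_0$ gives box diagrams of $T_{r,s}$ of size $r+s+d$. We use repeatedly that $\delta_r\sigma_i\delta_r^{-1}=\sigma_{i+1}$ for $i\le r-2$.

\begin{enumerate}[label=(\alph*)]
\item Since $D_0$ has two positive $1$-boxes and $j\le d$, we may choose the diagram to contain a negative $j$-box created by splitting or looping. Make this box positive. This inserts a full twist on $j$ adjacent strands into the pattern $\delta_r^s$. The position of these strands does not affect the conjugacy class. So we have a box diagram of $K$ of the same size, and Theorem~\ref{main-1} gives $p(K)\le r+s+d-1$.

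\item Here $d=r-1$ and $s=rf-d$ with $f$ odd. The diagram of $T_{r,s}$ is obtained by splitting a single $r$-box into $\Delta_1\oplus\Delta_{r-1}^{-1}$. It represents the closure of
\[
(\Delta_1\oplus\Delta_{r-1}^{-1})\,\Delta_r^{2f-1}=\delta_r^s,
\]
which has the same permutation as $\delta_r$. Take the strand in the box $\Delta_1$ as the base strand. Starting from it, the knot enters the negative box at the positions $r,r-1,\dots,2$, in this order. Therefore Lemma~\ref{lem:star} applies to the negative box. For every $\pi\in S_{r-1}$, it shows that the closure of
\[
\bigl(1_1\oplus\br(\pi^{-1})\br(\pi)\bigr)\,\delta_r^s
\]
has petal number at most $r+s+d-1$. This braid is conjugate to $\delta_r^s\bigl(\br(\pi^{-1})\br(\pi)\oplus1_1\bigr)$, as required.
\end{enumerate}

Finally, $d=s-r$ if $r<s<2r$, and $d=3r-s$ if $2r<s<3r$. In both ranges, $r+s+d-1=2\min(2r,s)-1$.\qed

\end{document}
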